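# A short proof of the Kalvoda–Šťovíček diagonalization of weighted Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvoda and Šťovíček diagonalized a three-parameter family of weighted Hankel matrices, containing the Hilbert matrix, by means of a commuting Jacobi matrix. We show that their theorem follows from the de Branges–Wilson beta integral by the binomial theorem, and we prove that integral by a contour shift. The argument covers all parameters, including those with discrete spectrum. It uses no commuting operator and quotes no result on orthogonal polynomials or hypergeometric series.

## 1. The theorem

Let $a,b,c>0$ with $a<b+c$, and for $m,n\in\mathbb Z_+=\{0,1,2,\dots\}$ let

$$
B_{m,n}=\frac{\Gamma(m+n+a)}{\Gamma(m+n+b+c)}\sqrt{\frac{\Gamma(m+b)\Gamma(m+c)\,\Gamma(n+b)\Gamma(n+c)}{\Gamma(m+a)\,m!\;\Gamma(n+a)\,n!}}.
$$

Define $\alpha,\beta,\gamma$ by

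$$
a=\beta+\gamma,\qquad b=\alpha+\gamma,\qquad c=\alpha+\beta .
$$

Then $2\alpha=b+c-a>0$. Exchanging $b$ and $c$ fixes $B$ and exchanges $\beta$ and $\gamma$, so we may assume $\beta>0$. The number $\gamma=(a+b-c)/2$ may be positive, zero or negative.

We write $\Gamma(t\pm z)=\Gamma(t+z)\Gamma(t-z)$ and $(t\pm z)_k=(t+z)_k(t-z)_k$, where $(t)_k=t(t+1)\cdots(t+k-1)$. Thus $\Gamma(t+k\pm z)=(t\pm z)_k\,\Gamma(t\pm z)$. For real $t$, the product $(t\pm ix)_k$ is a real monic polynomial of degree $k$ in $x^2$.

Let $\mathcal M$ consist of $(0,\infty)$ and the finitely many points $\lambda_k=i(\gamma+k)$ with $k\in\mathbb Z_+$ and $\gamma+k<0$. Define positive measures $\nu$ and $\mu$ on $\mathcal M$ by

$$
d\nu=\frac{x\sinh 2\pi x}{\pi^2}\,\Gamma(\gamma\pm ix)\,dx\ \text{ on }(0,\infty),\qquad
\nu(\{\lambda_k\})=\frac{-2(\gamma+k)}{k!\,\Gamma(1-2\gamma-k)},
$$

$$
d\mu=\frac{\Gamma(\alpha\pm ix)\,\Gamma(\beta\pm ix)}{\Gamma(a)\Gamma(b)\Gamma(c)}\,d\nu .
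$$

This $\mu$ is the measure of [KS]; its atoms are written out in (6) below. Finally, put

$$
\phi_k=\frac{(\alpha\pm ix)_k}{(b)_k(c)_k},\qquad
F_n=\sum_{k=0}^n(-1)^k\binom nk\phi_k,\qquad
p_n=\sqrt{\frac{(b)_n(c)_n}{(a)_n\,n!}}\;F_n .
$$

The $p_n$ are the normalized continuous dual Hahn polynomials, denoted $\hat P_n(x^2)$ in [KS]. We use only their definition.

**Theorem** ([KS, Theorem 3]). *The map $U:e_n\mapsto p_n$ extends to a unitary operator $\ell^2(\mathbb Z_+)\to L^2(\mathcal M,\mu)$. The matrix $B$ defines a bounded operator, and $UBU^{-1}$ is multiplication by*

$$
h(x)=\frac{\Gamma(\alpha\pm ix)}{\Gamma(2\alpha)} .
$$

For real $x$ this is $|\Gamma(\alpha+ix)|^2/\Gamma(b+c-a)$.

### Previous proofs

Magnus [M] found the spectrum of the Hilbert matrix. Rosenblum [R] diagonalized the matrices $1/(m+n+\theta)$, which correspond to $a=b=\theta$, $c=1$. Montes-Rodríguez and Virtanen [MV] gave a short treatment of the case $\theta=1$, based on the theory of the Mehler–Fock transform.

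For the whole family, the only proof I know is that of [KS]. It has five parts:

1. Construct an unbounded Jacobi matrix $T$ that formally commutes with $B$.
2. Identify $T$ from the tabulated recurrence of the continuous dual Hahn polynomials.
3. Quote their orthogonality relation.
4. Conclude that $B$ is a function of $T$, by the theorem on the commutant of an operator with simple spectrum.
5. Compute that function as an infinite series, using a quoted generating function and Gauss's ${}_2F_1$ sum.

Štampach and Šťovíček [SS] developed this method further and treated the domain questions that arise in part 4.

### What is new

The contribution is the proof. We verify directly, by a finite computation, that

$$
B_{m,n}=\int h\,p_m\,p_n\,d\mu . \tag{1}
$$

The reason this works is that $h\,d\mu$ is a Wilson weight with two equal parameters. The Gram matrix of the $\phi_k$ for this weight is therefore the moment matrix of Euler's beta integral. Parts 1, 2, 4 and 5 above are not needed, and part 3 follows in a few lines from the same lemma as (1). No unbounded operator occurs.

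The lemma is due to de Branges [dB] and Wilson [W]. We prove it in full, using the method of functional equations in the parameters, which I know from Askey [A] and Kalnins and Miller [KM]. The orthogonality and completeness arguments are standard. The binomial step has a counterpart in Neretin's Lemma 4.2 in [N] on the index hypergeometric transform. For $\gamma>0$, that lemma and Weyl's Plancherel theorem for the transform would also give (1). Our proof needs no such theorem.

## 2. Proof of the theorem

Put

$$
R(t_1,t_2,t_3)=\prod_{1\le j<l\le3}\Gamma(t_j+t_l),\qquad
R(t_1,t_2,t_3,t_4)=\frac{\prod_{1\le j<l\le4}\Gamma(t_j+t_l)}{\Gamma(t_1+t_2+t_3+t_4)} .
$$

Note that $\nu$ depends only on $\gamma$. The following lemma is proved in Section 3.

**Lemma.** *Let $r\in\{3,4\}$, let $t_1=\gamma$ be real, and let $t_2,\dots,t_r>0$. If no gamma function in $R(t)$ is evaluated at a pole, then*

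$$
\int_{\mathcal M}\ \prod_{j=2}^r\Gamma(t_j\pm ix)\,d\nu(x)=R(t). \tag{2}
$$

**The matrix entries.** Let $\kappa=\Gamma(b)\Gamma(c)/(\Gamma(a)\Gamma(2\alpha))$. By the definitions,

$$
h\,\phi_j\phi_k\,d\mu=\kappa\,\frac{\Gamma(\beta\pm ix)\,\Gamma(\alpha+j\pm ix)\,\Gamma(\alpha+k\pm ix)}{\Gamma(b+j)\Gamma(c+j)\,\Gamma(b+k)\Gamma(c+k)}\,d\nu .
$$

Apply the lemma with $t=(\gamma,\beta,\alpha+j,\alpha+k)$. Four of the six factors in the numerator of $R(t)$ cancel the denominator above, leaving

$$
\int h\,\phi_j\phi_k\,d\mu
=\kappa\,\frac{\Gamma(a)\Gamma(2\alpha+j+k)}{\Gamma(a+2\alpha+j+k)}
=\kappa\int_0^1u^{j+k}\,u^{2\alpha-1}(1-u)^{a-1}\,du . \tag{3}
$$

Multiply by $(-1)^{j+k}\binom mj\binom nk$ and sum over $j\le m$ and $k\le n$. The binomial theorem gives

$$
\int h\,F_mF_n\,d\mu
=\kappa\int_0^1u^{2\alpha-1}(1-u)^{m+n+a-1}\,du
=\frac{\Gamma(b)\Gamma(c)}{\Gamma(a)}\cdot\frac{\Gamma(m+n+a)}{\Gamma(m+n+b+c)} .
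$$

Inserting the normalizing factors of $p_m$ and $p_n$ gives (1).

**Orthonormality.** Let $q_m=(\beta\pm ix)_m$. The lemma with $t=(\gamma,\beta+m,\alpha+k)$ gives

$$
\int\phi_k\,q_m\,d\mu=(a)_m\,(c+k)_m .
$$

Since $(c+k)_m$ is a monic polynomial of degree $m$ in $k$, taking the $n$-th difference yields

$$
\int F_n\,q_m\,d\mu=(a)_m\sum_{k=0}^n(-1)^k\binom nk(c+k)_m=(-1)^n\,n!\,(a)_n\,\delta_{mn}\qquad(m\le n).
$$

As polynomials in $x^2$, each $q_m$ is monic of degree $m$, and $F_n$ has degree $n$ and leading coefficient $(-1)^n/((b)_n(c)_n)$. Hence the $p_n$ are orthonormal.

**Completeness.** Suppose $f\in L^2(\mu)$ is orthogonal to all $p_n$, and hence to all powers of $x^2$. By Stirling's formula, the density of $\mu$ is $O(x^Ke^{-\pi x})$ at infinity for some $K$. By Cauchy–Schwarz,

$$
\Phi(s)=\int f(x)\cos(sx)\,d\mu(x)
$$

is therefore analytic for $|\operatorname{Im}s|<\pi/2$. All its derivatives vanish at $0$, so $\Phi=0$.

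For real $s$, the integral over $(0,\infty)$ is bounded. The atoms contribute multiples of $\cosh(|\lambda_k|s)$, with distinct rates $|\lambda_k|>0$. So $f$ vanishes at every atom. Uniqueness for the Fourier cosine transform then gives $f=0$ almost everywhere on $(0,\infty)$.

**Conclusion.** The $p_n$ form an orthonormal basis, so $U$ is unitary. The function $h$ is bounded on $\mathcal M$: for real $x$ we have $|\Gamma(\alpha+ix)|\le\Gamma(\alpha)$, and $h$ is finite at the atoms because $|\lambda_k|<\alpha$. Thus $U^{-1}hU$ is a bounded operator, and by (1) its matrix is $B$. ∎

## 3. Proof of the lemma

Call a real triple or quadruple $t$ *generic* if no gamma function in $R(t)$ is evaluated at a pole and no $2t_j$ lies in $-\mathbb Z_+$. For generic $t$, none of the points $-t_j-n$ ($n\in\mathbb Z_+$) coincides with any of the points $t_l+n'$ ($n'\in\mathbb Z_+$). Let $C$ be the imaginary axis, oriented upwards and deformed in a bounded region so that the former points lie on its left and the latter on its right. Put

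$$
W(z)=-\frac{z\sin2\pi z}{\pi}\prod_{j=1}^r\Gamma(t_j\pm z),\qquad
I(t)=\frac1{2\pi i}\int_CW(z)\,dz,\qquad Q(t)=\frac{I(t)}{R(t)} .
$$

Since $r\ge3$, Stirling's formula shows that $W$ decays exponentially in vertical strips. The function $Q$ is independent of the choice of $C$ and symmetric in the $t_j$. We first show that $Q=1$, and then identify $I(t)$ with the left side of (2).

**Step 1: for $r=4$, $Q$ is unchanged when $t_4$ is raised by $1$.** Let

$$
P(z)=\prod_{j=1}^4(t_j+z)=z^4+\sigma_1z^3+\sigma_2z^2+\sigma_3z+\sigma_4,
$$

$$
G(z)=-\frac{\sin2\pi z}{\pi}\prod_{j=1}^4\Gamma(t_j+z)\,\Gamma(t_j+1-z).
$$

Then $G(z)=W(z)P(-z)/z$ and $G(z+1)=W(z)P(z)/z$. The poles of $G$ are among the points $-t_j-n$, which lie to the left of both $C$ and $C+1$, and the points $t_j+1+n$, which lie to the right of both. By Cauchy's theorem,

$$
0=\int_C\bigl(G(z+1)-G(z)\bigr)\,dz=2\int_C(\sigma_1z^2+\sigma_3)\,W(z)\,dz . \tag{4}
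$$

Raising $t_4$ by $1$ multiplies $W$ by $t_4^2-z^2$, and the same contour serves. By (4), it therefore multiplies $I$ by

$$
\frac{\sigma_1t_4^2+\sigma_3}{\sigma_1}
=\frac{P(t_4)-P(-t_4)}{2t_4\,\sigma_1}
=\frac{(t_1+t_4)(t_2+t_4)(t_3+t_4)}{t_1+t_2+t_3+t_4}.
$$

It multiplies $R$ by the same factor.

**Step 2: $Q=1$.** Let $s=t_4+n$ with $n\to\infty$. The ratio $\Gamma(s\pm z)/\Gamma(s)^2$ tends to $1$ locally uniformly, and for $s>0$ it lies in $[0,1]$ on the imaginary axis. Dominated convergence and the asymptotics $\Gamma(s+y)\sim s^y\,\Gamma(s)$ give

$$
\frac{I(t_1,t_2,t_3,s)}{\Gamma(s)^2}\to I(t_1,t_2,t_3),\qquad
\frac{R(t_1,t_2,t_3,s)}{\Gamma(s)^2}\to R(t_1,t_2,t_3).
$$

By Step 1,

$$
Q(t_1,t_2,t_3,t_4)=Q(t_1,t_2,t_3). \tag{5}
$$

So $Q$ does not depend on $t_4$, and by symmetry it is constant on positive quadruples. Step 1 and symmetry extend this to all generic quadruples. Equation (5), with $t_4$ large, extends it to all generic triples.

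To find the constant, take $t=(\frac12,\frac12,1)$. The reflection formula gives $\Gamma(\frac12\pm ix)=\pi/\cosh\pi x$ and $\Gamma(1\pm ix)=\pi x/\sinh\pi x$. Hence

$$
I(t)=2\pi\int_0^\infty\frac{x^2\,dx}{\cosh\pi x}=\frac\pi4=\Gamma(1)\,\Gamma(\tfrac32)^2=R(t).
$$

**Step 3: straightening the contour.** Let $t$ be as in the lemma, and suppose first that $2\gamma\notin-\mathbb Z_+$, so that $t$ is generic. Move $C$ to the imaginary axis $z=ix$. Since $W$ is even, the integral along this axis gives the part of (2) over $(0,\infty)$.

The poles crossed are the simple poles $z=\pm(\gamma+k)$ with $\gamma+k<0$. Again by evenness, each pair contributes $2\operatorname{Res}_{z=-\gamma-k}W$. By the reflection formula,

$$
2\operatorname*{Res}_{z=-\gamma-k}\Bigl[-\frac{z\sin2\pi z}{\pi}\,\Gamma(\gamma\pm z)\Bigr]
=-2(\gamma+k)\,\frac{\sin2\pi\gamma}{\pi}\,\frac{(-1)^k}{k!}\,\Gamma(2\gamma+k)
=\nu(\{\lambda_k\}).
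$$

Since $-\gamma-k=i\lambda_k$, these poles supply exactly the atoms in (2). So the left side of (2) equals $I(t)=R(t)$.

If $2\gamma\in-\mathbb Z_+$, apply this to $\gamma+\varepsilon$ and let $\varepsilon\downarrow0$. For small $\varepsilon$ the atoms have the same indices as for $\varepsilon=0$. Their contributions and $R(t)$ are continuous in $\varepsilon$. The integrals over $(0,\infty)$ converge by dominated convergence. Indeed, Stirling's formula handles $x\ge1$, and $x\,|\Gamma(\gamma+\varepsilon+ix)|$ is uniformly bounded for $0<x\le1$ because the poles of $\Gamma$ are real and simple. ∎

## 4. Consequences

The proof is now complete. We record how the spectral statements of [KS] follow.

**The spectrum of $B$** ([KS, Corollaries 4 and 5]). Euler's product gives

$$
h(x)=M\prod_{n\ge0}\Bigl(1+\frac{x^2}{(\alpha+n)^2}\Bigr)^{-1},\qquad M=\frac{\Gamma(\alpha)^2}{\Gamma(2\alpha)} .
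$$

As a function of $x^2\in(-\alpha^2,\infty)$, this has negative derivative and tends to $0$ at infinity. In particular, $h$ maps $(0,\infty)$ diffeomorphically onto $(0,M)$. So $B$ has simple absolutely continuous spectrum $[0,M]$ and no singular continuous spectrum.

Eigenvalues occur exactly when $c>a+b$. They are

$$
h(\lambda_k)=\frac{\Gamma(b+k)\Gamma(c-a-k)}{\Gamma(b+c-a)},\qquad 0\le k<\frac{c-a-b}2 .
$$

Since $-\alpha^2<\lambda_0^2<\lambda_1^2<\dots<0$, they are simple, strictly decreasing in $k$, and larger than $M$. The sequence $v_k=(p_n(\lambda_k))_{n\ge0}$ equals $U^{-1}\mathbf 1_{\{\lambda_k\}}/\mu(\{\lambda_k\})$. It is therefore an eigenvector for $h(\lambda_k)$, and

$$
\|v_k\|^{-2}=\mu(\{\lambda_k\})=\frac{(c-a-b-2k)\,\Gamma(c-a-k)\,\Gamma(c-b-k)\,(a)_k(b)_k}{\Gamma(c)\,\Gamma(c-a-b-k+1)\,k!}. \tag{6}
$$

**The Hilbert matrix for every real $\theta\notin-\mathbb Z_+$** ([R]; [KS, Theorem 8]). Take $a=b=\theta$ and $c=1$, so that $\alpha=\beta=\frac12$, $\gamma=\theta-\frac12$ and $p_n=F_n$. Even for $\theta<0$, the measure

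$$
d\mu=\bigl(\Gamma(\tfrac12\pm ix)/\Gamma(\theta)\bigr)^2\,d\nu
$$

is positive, $h$ is finite at the atoms, and the lemma applies to every tuple used in Section 2. Only the Euler integral in (3) requires $\theta>0$.

The first equality in (3) reads

$$
\int h\,\phi_j\phi_k\,d\mu=\frac{(j+k)!}{(\theta)_{j+k+1}}.
$$

Hence $\int h\,p_mp_n\,d\mu$ is a rational function of $\theta$. It equals $1/(m+n+\theta)$ for $\theta>0$, and therefore for all $\theta\notin-\mathbb Z_+$.

Thus $U$ carries the matrix $1/(m+n+\theta)$ to multiplication by $\pi/\cosh\pi x$. Its spectrum consists of the simple absolutely continuous part $[0,\pi]$ and the eigenvalues $(-1)^k\pi/\sin\pi\theta$ for $0\le k<\frac12-\theta$, listed with multiplicity.
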